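\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LP}{\mathscr{LP}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\title[Multiplier sequences for Sheffer bases]
{A characterization of multiplier sequences for Sheffer bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the multiplier sequences for every Sheffer basis of $\bR[x]$. Unless the basis is an affine image of the standard or the Hermite basis, each non-trivial one has the form $s^nq(n)$ with $q$ a polynomial. As special cases we extend the theorem of Br\"and\'en and Ottergren on Laguerre bases to all real parameters, and we list the multiplier sequences for all Appell bases.
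\end{abstract}

\maketitle

\section{Introduction}

This paper concerns diagonal linear operators on $\bR[x]$ that map real-rooted polynomials to real-rooted polynomials. Constants, including zero, count as real-rooted. Borcea and Br\"and\'en \cite{BB} described all linear preservers of real-rootedness by means of a function of two variables. Their theorem does not say which eigenvalues can accompany a prescribed eigenbasis.

\begin{problem}[{\cite[Problem 4.2]{BC}}]\label{pr}
Given a basis $\PP=\{P_n\}_{n\ge0}$ of $\bR[x]$, find the real sequences $\{\lambda_n\}_{n\ge0}$ for which the linear operator $T:P_n\mapsto\lambda_nP_n$ preserves real-rootedness.
\end{problem}

These are the \emph{$\PP$-multiplier sequences}; they are called \emph{classical} when $P_n=x^n$. Problem~\ref{pr} was solved for the standard basis by P\'olya and Schur \cite{PS} and for the Hermite basis by Piotrowski \cite{P}. After partial results in \cite{FP}, Br\"and\'en and Ottergren \cite{BO} solved it for the Laguerre bases $\LL_\alpha=\{L_n^{(\alpha)}\}_{n\ge0}$,
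\[
L_n^{(\alpha)}(x)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-x)^k}{k!},
\]
in the range $\alpha>-1$; see \cite{CX} for a recent application. Legendre and Jacobi bases are studied in \cite{BDFU,BY,CFP,J}, and necessary conditions for general bases are given in \cite{P,FTW}.

The standard, Hermite and Laguerre bases are, up to scalar factors, \emph{Sheffer bases} \cite{S}. This means that
\[
\sum_{n\ge0}P_n(x)\frac{t^n}{n!}=A(t)e^{xH(t)}
\]
for real formal power series $A(t)=1+\cdots$ and $H(t)=t+\cdots$. We solve Problem~\ref{pr} for all such bases, with no assumption of convergence or orthogonality.

If $H(t)=t$, then $\PP$ is an \emph{Appell basis}. If moreover $A(t)=e^{bt-at^2}$ with $a\ge0$, we call $\PP$ \emph{Gaussian}. The Gaussian bases are the affine images of the standard and Hermite bases, so they are covered by \cite{PS,P}. In general, let $h$ be the compositional inverse of $H$ and put
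\[
B(y)=\frac1{A(h(y))},\qquad v=\frac h{h'},\qquad w=-\frac{vB'}B .
\]
Then $(xv(D)+w(D))P_n=nP_n$, where $D=d/dx$, and every pair of series $v=y+v_2y^2+\cdots$, $w=w_1y+\cdots$ arises in this way. For $q\in\bR[x]$ of degree $d$ let
\[
F_q(x,y)=e^{-xy}\,q\big(v(y)\partial_y+w(y)\big)\,e^{xy}.
\]
This is a polynomial of degree $d$ in $x$. Its coefficient of $x^j$ is divisible by $v^j$, and its leading coefficient is a constant multiple of $v^d$.

As in \cite{BO}, a sequence is \emph{trivial} if it vanishes outside some set $\{k,k+1\}$. The Laguerre--P\'olya class $\LP$ is the set of locally uniform limits of real-rooted real polynomials, and $\bC_+$, $\bC_-$ are the open upper and lower half-planes.

\begin{theorem}\label{main}
Let $\PP$ be a Sheffer basis which is not Gaussian. A non-trivial sequence is a $\PP$-multiplier sequence if and only if it has the form
\[
\lambda_n=s^nq(n),\qquad q\in\bR[x],\quad s\in\bR\setminus\{0\},\quad H(st)=sH(t),
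\]
and
\[
E(x,y):=\frac{B(y/s)}{B(y)}F_q(x,y)=\sum_{j=0}^{d}e_j(y)x^j,\qquad d=\deg q,
\]
satisfies the following conditions.
\begin{enumerate}
\item[(E1)] The series $e_0,\dots,e_d$ are entire, and $e_d\in\LP$.
\item[(E2)] For each $y\in\bC_+$, the polynomial $E(\cdot,y)$ has no zeros in $\bC_-$.
\end{enumerate}
\end{theorem}

The main point is the form of $\lambda_n$, which reduces the problem to polynomials of one fixed degree. Unless $\PP$ is an Appell basis, the equation $H(st)=sH(t)$ forces $s=1$, or $s=-1$ with $H$ odd. For Laguerre bases we obtain the whole parameter range. Case (i) below is the theorem of \cite{BO}, which we use.

\begin{theorem}\label{lag}
Let $\alpha\in\bR$, and let $\lambda_n=\sum_ka_k\binom nk$ be neither trivial nor constant. Then $\{\lambda_n\}$ is an $\LL_\alpha$-multiplier sequence if and only if either
\begin{enumerate}
\item[(i)] $\alpha>-1$ and $\sum_k\binom{k+\alpha}ka_ky^k$ is a polynomial with all zeros in $[-1,0]$, or
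\item[(ii)] $\alpha=-m$ is a negative integer and $\sum_ka_ky^k$ is a polynomial which is divisible by $y^m$ and has all zeros in $[-1,0]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that no positive integer power of $v$ lies in $\LP$. Then (E1) forces $d=0$; when $s=-1$, consider $e_d(y)e_d(-y)$. Thus the only non-trivial multiplier sequences are the constant ones for the falling factorial and Charlier bases ($v=1-e^{-y}$), the Touchard basis ($v=(1+y)\log(1+y)$) and the Abel bases ($v=y/(1+ay)$, $a\ne0$).
\end{remark}

\begin{remark}
A sequence with support $\{k\}$ or $\{k,k+1\}$ is a $\PP$-multiplier sequence exactly when the span of the corresponding $P_n$ consists of real-rooted polynomials. To see this, apply $T$ to $(x+t)^{k+1}$ for $t\in\bR$.
\end{remark}

Theorem~\ref{lag} is proved in Section~\ref{slag}. In Section~\ref{sapp} we list the multiplier sequences for all Appell bases. In Section~\ref{stame} we turn (E2) into conditions on the real line for a class that includes the Meixner--Pollaczek bases. The resulting test still involves a one-parameter family of polynomials, and we show that in general it cannot be replaced by a single polynomial of the kind occurring in Theorem~\ref{lag}. We do not settle Problem~\ref{pr} outside the Sheffer class. However, this class contains every basis with $\deg P_n=n$ that has a multiplier sequence of the form $\{n+c\}$; see Remark~\ref{linear}.

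\section{Proof of Theorem \ref{main}}

Following \cite{BO}, we work with the coefficients of the symbol
\[
G(x,y)=T(e^{xy})=\sum_{n\ge0}T(x^n)\frac{y^n}{n!}=\sum_{k\ge0}g_k(y)\frac{x^k}{k!}.
\]
The proof in \cite{BO} uses $g_0$ and $g_1$, whereas ours rests on the behaviour of $g_k$ as $k\to\infty$.

Let $\LP_2$ be the set of locally uniform limits of real polynomials without zeros in $\bC_+^2$. It is closed under differentiation and under $(x,y)\mapsto(-x,-y)$, and fixing one variable at a real value gives a member of $\LP$. A non-zero $W\in\LP_2$ has no zeros in $\bC_+^2$ and satisfies $\Im(\partial_xW/W)\le0$ there.

\begin{theorem}[{\cite[Theorem 5]{BB}}]\label{BB}
If a linear operator $T$ on $\bR[x]$ has rank greater than two and preserves real-rootedness, then $G(-\sigma x,y)\in\LP_2$ for some $\sigma\in\{1,-1\}$.
\end{theorem}

By a \emph{Pick function} we mean a real meromorphic function on $\bC$ that is holomorphic with non-negative imaginary part on $\bC_+$. By Chebotarev's theorem \cite[Ch.~VII]{L}, these are the meromorphic functions
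\begin{equation}\label{cheb}
R(y)=ay+b+\sum_im_i\Big(\frac1{t_i-y}-\frac{t_i}{1+t_i^2}\Big),\qquad a\ge0,\ m_i>0,\ b,t_i\in\bR .
\end{equation}
For a power series $f$ with $f(0)=1$ we write $\log f=\sum_{j\ge1}\kappa_j(f)y^j$.

\begin{lemma}\label{kappa}
Let $f(0)=1$ and $\kappa_j=\kappa_j(f)$.
\begin{enumerate}
\item If $f\in\LP$, then $\kappa_2\le0$ and $|\kappa_j|\le|2\kappa_2|^{j/2}$ for $j\ge2$. A coefficientwise limit of such functions belongs to $\LP$.
\item If $yf(y)$ is a Pick function, then $\kappa_2\ge\kappa_1^2/2$, and $\kappa_2=0$ only if $f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Laguerre--P\'olya product formula \cite[Ch.~VIII]{L} reads
\begin{equation}\label{prod}
f(y)=e^{\kappa_1y-by^2}\prod_i(1-y/y_i)e^{y/y_i},\qquad b\ge0,\ y_i\in\bR,\ \sum_i y_i^{-2}<\infty .
\end{equation}
So $\kappa_2=-b-\frac12\sum y_i^{-2}$ and $\kappa_j=-\frac1j\sum y_i^{-j}$ for $j\ge3$, which gives the inequalities. Also $|f(y)|\le\exp(|\kappa_1y|+|\kappa_2y^2|)$, so Montel's theorem gives the last claim.

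(2) Removing the pole at $0$ from the expansion \eqref{cheb} of $-1/(yf)$ leaves the Pick function $1/y-1/(yf)=\kappa_1+(\kappa_2-\kappa_1^2/2)y+\cdots$. Its derivative at $0$ is positive unless it is constant.
\end{proof}

The theorem of P\'olya and Schur \cite{PS} says that $\{\lambda_n\}$ is a classical multiplier sequence if and only if $\Phi(x)=\sum\lambda_nx^n/n!$ or $\Phi(-x)$ has the form
\begin{equation}\label{ps}
cx^le^{bx}\prod_i(1+x/x_i),\qquad b\ge0,\ x_i>0,\ \sum_i x_i^{-1}<\infty .
\end{equation}
In particular the non-zero terms are consecutive, their signs are constant or alternating, and $\lambda_{k+1}^2\ge\lambda_k\lambda_{k+2}$. If the support is infinite, the ratios $\rho_k=\lambda_{k+1}/\lambda_k$ therefore have one sign and non-increasing modulus. We write
\[
s=\lim_{k\to\infty}\rho_k,\qquad\text{and}\qquad \eta_k=\rho_k/s-1\ge0\quad\text{if }s\ne0 .
\]

\begin{lemma}\label{class}
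Let $\{\lambda_n\}$ be a classical multiplier sequence with infinite support and $s\neq0$.
\begin{enumerate}
\item We have $\lambda_n=\pm s^n\sum_ia_i\binom ni$, where $a_i\ge0$, $a_i^{1/i}\to0$, and the non-zero $a_i$ are consecutive.
\item We have $k\eta_k\to\sup\{i:a_i\ne0\}$ and $0\le\eta_k-\eta_{k+1}=O(\eta_k/k)$.
\end{enumerate}
In particular $k\eta_k\to\infty$ unless $\lambda_n/s^n$ is a polynomial in $n$.
\end{lemma}

\begin{proof}
The exponential type of \eqref{ps} is $b=\lim|\lambda_n|^{1/n}=|s|$. Hence $\pm e^{-x}\Phi(x/s)=\sum a_ix^i/i!$ has the form \eqref{ps} with $b=0$ and $c>0$, which gives (1). Next,
\[
\nu_k:=\frac{(k+1)\eta_k}{1+\eta_k}=\frac{\sum_iia_i\binom{k+1}i}{\sum_ia_i\binom{k+1}i}.
\]
Since $\binom{k+2}i/\binom{k+1}i$ increases with $i$, this weighted mean is non-decreasing in $k$. Since $\binom ki=o\big(\binom kj\big)$ for $i<j$, it tends to $\sup\{i:a_i\ne0\}$. Finally $\eta_k$ decreases to $0$, and $\nu_{k+1}\ge\nu_k$ rearranges to $\eta_k-\eta_{k+1}\le\eta_k(1+\eta_{k+1})/(k+2)$.
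\end{proof}

\subsection{Proof of Necessity}

Let $\{\lambda_n\}$ be a non-trivial $\PP$-multiplier sequence. It is also a classical one \cite[Theorem 158]{P}, because the operator $x^n\mapsto\lambda_nx^n$ is a limit of conjugates of $T$ by dilations. Hence it has at least three consecutive non-zero terms, and Theorem~\ref{BB} applies. We have $g_k=\lambda_ky^k+O(y^{k+1})$. For indices in the support we put
\[
g_k=\lambda_ky^kf_k,\qquad u_{k,j}=\kappa_j(f_k),\qquad \delta_k=u_{k+1,1}-u_{k,1}.
\]

\begin{lemma}\label{mono}
We have $f_k\in\LP$. If $\lambda_k\lambda_{k+1}\ne0$, then $\sigma\rho_k>0$ and $yf_{k+1}/f_k$ is a Pick function. If the support is infinite, then
\begin{gather}
u_{k,2}\le u_{k+1,2}\le0,\qquad u_{k,1}=o(k),\qquad u_{k,j}=O(1)\ \text{ for each }j\ge2,\label{bounded}\\
\delta_k^2\le2|u_{k,2}|\,(1-\rho_{k+1}/\rho_k).\label{local}
\end{gather}
\end{lemma}

\begin{proof}
Apply the properties of $\LP_2$ to $W=\partial_x^k[G(-\sigma x,y)]$ and let $x\to0$. This shows that $g_k\in\LP$ and that $\sigma g_{k+1}/g_k=\sigma\rho_kyf_{k+1}/f_k$ is a Pick function, so $\sigma\rho_k>0$. Lemma~\ref{kappa} now gives $u_{k,2}+\delta_k^2/2\le u_{k+1,2}\le0$. Thus $u_{k,2}$ converges and $\delta_k\to0$, and \eqref{bounded} follows from Lemma~\ref{kappa}(1).

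For real $t$ put $\tau=t+u_{k,1}$. The coefficient of $y^{k+2}$ in $e^{ty}\partial_x^kG$ is
\[
\frac{D^kT\big((x+t)^{k+2}\big)}{(k+2)!}=\frac{\lambda_{k+2}}2x^2+\lambda_{k+1}(\tau+\delta_k)x+\frac{\lambda_k}2(\tau^2+2u_{k,2}),
\]
and it is real-rooted. With $r=\rho_{k+1}/\rho_k\in(0,1]$ we get $(\tau+\delta_k)^2-r(\tau^2+2u_{k,2})\ge0$ for all real $\tau$. Taking the discriminant in $\tau$ gives $\delta_k^2\le(1-r)(\delta_k^2-2ru_{k,2})$, which is \eqref{local}.
\end{proof}

So far we have used only that $\deg P_n=n$. Now put $\psi_n=Bh^n$, so that $e^{xy}=\sum_nP_n(x)\psi_n(y)/n!$. Let $T^*$ be the operator $\sum c_n\psi_n\mapsto\sum\lambda_nc_n\psi_n$ on $\bR[[y]]$. Then
\begin{equation}\label{dual}
G=T^*e^{xy}=\sum_n\lambda_nP_n(x)\frac{\psi_n(y)}{n!},\qquad g_k=T^*y^k,\qquad (v\partial_y+w)\psi_n=n\psi_n .
\end{equation}

\begin{lemma}\label{finite}
The support of $\{\lambda_n\}$ is infinite.
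\end{lemma}

\begin{proof}
Otherwise let $m\ge2$ be its largest element. By \eqref{dual}, $g_m=\lambda_m\psi_m$ and $g_{m-1}=\lambda_{m-1}\psi_{m-1}+c\psi_m$ for some $c\in\bR$. So $f_{m-1}/(yf_m)-1/h$ is a real constant, and $h$ is a Pick function by Lemma~\ref{mono}. By \eqref{cheb}, $h$ is unbounded on $\bR$. For real $y$ outside a discrete set, the polynomial
\[
\frac{G(x,y)}{\psi_m(y)}=\sum_{n\le m}\frac{\lambda_n}{n!}P_n(x)h(y)^{n-m}
\]
is real-rooted. Letting $|h(y)|\to\infty$ shows that $P_m$ is real-rooted, and hence so is the quadratic $Q=D^{m-2}P_m$.

The expansion of $e^{xy}$ shows that $\psi_n(D)P_m$ vanishes at $0$ for $n\ne m$. Put $\chi=\psi_{m-2}/y^{m-2}=f_m\cdot(h/y)^{-2}$. Then $\chi(D)Q$ and $(\chi h)(D)Q$ vanish at $0$. These two equations say that $Q$ is proportional to
\[
\big(x-\kappa_1(\chi)-\kappa_1(h/y)\big)^2-\kappa_1(h/y)^2-2\kappa_2(\chi).
\]
Using Lemma~\ref{kappa} we obtain
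\[
0\le\kappa_1(h/y)^2+2u_{m,2}-4\kappa_2(h/y)\le2u_{m,2}-2\kappa_2(h/y)\le0 .
\]
So $u_{m,2}=\kappa_2(h/y)=0$, whence $h=y$ and $B=f_m=e^{by}$. But $\PP$ is not Gaussian.
\end{proof}

\begin{lemma}\label{nonappell}
If $\PP$ is not an Appell basis, then $s=\pm1$ and $\lambda_n/s^n$ is a polynomial in $n$.
\end{lemma}

\begin{proof}
The operators $T^*$ and $v\partial_y+w$ commute. Apply both products to $y^k$ and divide by $g_k$ to get
\begin{equation}\label{master}
\sum_{j\ge1}(kv_{j+1}+w_j)\Big(\frac{g_{k+j}}{g_k}-y^j\Big)=v\,\frac{f_k'}{f_k}.
\end{equation}
With $b_k=kv_2+w_1$ and $c_k=kv_3+w_2$, the coefficients of $y$ and $y^2$ give
\begin{align}
u_{k,1}&=b_k(\rho_k-1),\label{u1}\\
2u_{k,2}&=c_k(\rho_k\rho_{k+1}-1)-v_2u_{k,1}+b_k\rho_k\delta_k.\label{u2}
\end{align}
Since $v\ne y$, there is a least $m\ge1$ with $v_{m+1}\ne0$.

Suppose that $m\ge2$. Then $u_{k,1}$ is bounded by \eqref{u1}. By \eqref{bounded}, each coefficient of $g_{k+j}/g_k$ and of $f_k'/f_k$ is bounded in $k$. The coefficient of $y^m$ in \eqref{master} therefore gives $k(\lambda_{k+m}/\lambda_k-1)=O(1)$. Hence $s^m=1$, and then $\lambda_{k+m}/\lambda_k\ge1+\eta_k$. So $k\eta_k$ is bounded and Lemma~\ref{class} applies.

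Suppose that $m=1$. Since $u_{k,1}=o(k)$, \eqref{u1} gives $s=1$. Put $\gamma=w_1/v_2$ and $\xi_k=u_{k,1}/v_2=(k+\gamma)\eta_k$. Assume that $\lambda_n$ is not a polynomial in $n$, so that $\xi_k\to\infty$. By Lemma~\ref{class}(2) we have $1-\rho_{k+1}/\rho_k=O(\xi_k/k^2)$, and \eqref{local} yields
\begin{equation}\label{slow}
\xi_{k+1}-\xi_k=O\big(\sqrt{\xi_k}/k\big).
\end{equation}
Thus $\sqrt{\xi_{k+1}}-\sqrt{\xi_k}=O(1/k)$, and $\xi_k=O(\log^2k)$. Since $\rho_k\rho_{k+1}-1=2\eta_k+O(\eta_k/k+\eta_k^2)$, equation \eqref{u2} becomes
\[
2u_{k,2}=(2v_3-v_2^2)\xi_k+v_2^2(k+\gamma)\rho_k(\xi_{k+1}-\xi_k)+O\big(k^{-1}\log^4k\big).
\]
The left side is bounded and the middle term is $O(\sqrt{\xi_k})$ by \eqref{slow}, so $2v_3=v_2^2$. Now $u_{k,2}\le0$ gives $\xi_{k+1}-\xi_k\le Ck^{-2}\log^4k$ for large $k$. This contradicts $\xi_k\to\infty$.
\end{proof}

\begin{lemma}\label{appell}
If $\PP$ is an Appell basis and $\{\lambda_n\}$ is not a geometric sequence, then $|s|>1$, $A\in\LP$, and $\lambda_n/s^n$ is a polynomial in $n$.
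\end{lemma}

\begin{proof}
Write $A=\sum A_jy^j$. Translating $x$ multiplies $A$ by $e^{by}$, so we may assume that $A_1=0$. Since $\psi_n=y^n/A$, we have
\begin{equation}\label{Ag}
A(y)g_k(y)=\sum_{j\ge0}\lambda_{k+j}A_jy^{k+j}\qquad(k\ge0).
\end{equation}
Hence $u_{k,1}=0$ and $u_{k,2}=A_2(\rho_k\rho_{k+1}-1)$. Moreover $f_k$ tends coefficientwise to $\phi(y)=A(sy)/A(y)$, so $\phi\in\LP$.

The sequence $|\rho_k|$ is not eventually constant. This is clear if $s=0$, and follows from Lemma~\ref{class}(2) otherwise. If $A_2=0$, then $f_k=1$ by Lemma~\ref{kappa}(1). Since $A\ne1$, \eqref{Ag} would then make $\lambda_k$ eventually periodic, and the monotone sequence $|\rho_k|$ eventually constant. So $A_2\ne0$. As $u_{k,2}$ is non-decreasing and non-positive, we conclude that $A_2<0$ and $|s|\ge1$.

Suppose that $|s|=1$. Then $\kappa_1(\phi)=\kappa_2(\phi)=0$, so $\phi=1$ and $s^j=1$ whenever $A_j\neq0$. For these $j$ we have $\lambda_{k+j}/\lambda_k=1+j\eta_k+o(\eta_k)$ by Lemma~\ref{class}(2). By \eqref{Ag}, $(f_k-1)/\eta_k\to yA'/A$ coefficientwise, and so $u_{k,j}/\eta_k\to j\kappa_j(A)$. But $|u_{k,j}|\le|2u_{k,2}|^{j/2}=o(\eta_k)$ for $j\ge3$. Hence $A=e^{A_2y^2}$ and $\PP$ is Gaussian, a contradiction.

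Thus $|s|>1$, and $A(y)=\prod_{i\ge1}\phi(y/s^i)\in\LP$. Since $\PP$ is not Gaussian, $A$ has a zero $\zeta$. With $a_i$ as in Lemma~\ref{class}, put $\Lambda(f)=\sum_ia_if^{(i)}(1)/i!$. Since $a_i^{1/i}\to0$, this functional is continuous under uniform convergence on any disc centred at $1$, and $\Lambda(z^n)=\pm\lambda_n/s^n$. Each $g_k$ is entire, so setting $y=\zeta$ in \eqref{Ag} gives
\[
\Lambda\big(z^kA(s\zeta z)\big)=0\qquad\text{for all }k\ge0 .
\]
Write $A(s\zeta z)=(z-1)^mV(z)$ with $V(1)\ne0$. Approximating $(z-1)^i/V(z)$ by polynomials near $1$, we find $a_{m+i}=\Lambda((z-1)^{m+i})=0$ for all $i\ge0$.
\end{proof}

We have shown that in all cases $\lambda_n=s^nq(n)$ with $s\ne0$. Put $K(y)=H(sh(y))$. The substitution $\psi\mapsto B\cdot(\psi/B)\circ K$ sends $\psi_n$ to $s^n\psi_n$. By \eqref{dual},
\begin{equation}\label{GK}
G(x,y)=\frac{B(y)}{B(K(y))}\,e^{xK(y)}F_q(x,K(y)).
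\end{equation}
Write $F_q=\sum_jF^{[j]}(y)x^j$. Differentiating \eqref{GK} $k$ times at $x=0$ gives
\[
f_k=\Big(\frac K{sy}\Big)^k\frac{B(y)}{B(K)}\sum_{j=0}^d\frac{k(k-1)\cdots(k-j+1)}{q(k)}\,\frac{F^{[j]}(K)}{K^j}.
\]
The sum tends coefficientwise to $(v(K)/K)^d$. Hence $u_{k,j}/k\to\kappa_j(K/(sy))$ for each $j$, and \eqref{bounded} forces $K=sy$. That is, $H(st)=sH(t)$, and \eqref{GK} becomes
\begin{equation}\label{GE}
G(x,y)=e^{sxy}E(x,sy).
\end{equation}
So the $e_j$ are entire. The limit of the $f_k$ lies in $\LP$ and is a non-zero multiple of $e_d(sy)/y^d$, which proves (E1). Finally, $G(-\sigma x,y)$ has no zeros in $\bC_+^2$ and $\sigma s>0$. This gives (E2), after a complex conjugation if $s<0$.

\subsection{Proof of Sufficiency}

Let $\LP(\bC)$ be the set of locally uniform limits of complex polynomials without zeros in $\bC_+$.

\begin{lemma}\label{mult}
Let $b\in\LP$ and let $R$ be a Pick function such that $bR$ is entire. Then $bR\in\LP$ and $b(R+i)\in\LP(\bC)$.
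\end{lemma}

\begin{proof}
Let $R_n$ be the partial sums of \eqref{cheb}, with denominators $\pi_n$. Then $b/\pi_n\in\LP$, the polynomial $\pi_nR_n$ is real-rooted, and $\pi_n(R_n+i)$ has no zeros in $\bC_+$. Multiply and let $n\to\infty$.
\end{proof}

Let $\EE$ be the set of non-zero polynomials in $x$, of any degree $d$, whose coefficients are real power series in $y$ and which satisfy (E1) and (E2).

\begin{lemma}\label{slice}
If $E\in\EE$, then $E(x,\cdot)\in\LP$ for $x\in\bR$, and $E(x,\cdot)\in\LP(\bC)$ for $x\in\bC_-$.
\end{lemma}

\begin{proof}
Both claims are clear for $d=0$, so let $d\ge1$. By continuity it suffices to treat a dense set of $x$.

We prove the first claim by induction on $d$. By the Gauss--Lucas theorem $\partial_xE\in\EE$, so $b=\partial_xE(x,\cdot)$ lies in $\LP$. It is non-zero for all but finitely many real $x$. By (E2), $R=-E(x,\cdot)/b$ is then a Pick function, and Lemma~\ref{mult} applies.

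For the second claim fix $\tau>0$. By (E2), $|E(x+i\tau,y)|<|E(x-i\tau,y)|$ for $x\in\bC_-$ and $y\in\bC_+$. Therefore
\[
\widetilde E(x,y)=\frac{E(x-i\tau,y)-E(x+i\tau,y)}{2i},
\]
whose leading coefficient is $-d\tau e_d$, belongs to $\EE$. For real $x$ write $E(x\mp i\tau,\cdot)=a\pm ib$ with $a,b$ real entire functions. Then $b=\widetilde E(x,\cdot)\in\LP$, and $b\neq0$ for all but finitely many $x$. Since $|a-ib|\le|a+ib|$ on $\bC_+$, the quotient $R=a/b$ is a Pick function. By Lemma~\ref{mult}, $E(x-i\tau,\cdot)=b(R+i)\in\LP(\bC)$.
\end{proof}

Assume the conditions of Theorem~\ref{main}. The formal identity \eqref{GK} again gives \eqref{GE}. So $T$ is the dilation $f(x)\mapsto f(sx)$ followed by $S=\sum_jx^je_j(D)$, and it suffices to show that $Sf$ is real-rooted whenever $f$ is.

Write $E=E_l(x)y^l+O(y^{l+1})$ with $E_l\ne0$. By (E2) and Hurwitz's theorem, $E_l$ has no zeros in $\bC_-$. If $\deg f<l$, then $Sf=0$. Otherwise fix $x_0\in\bC_-$. The polynomial $E(x_0,D)f$ has degree $\deg f-l$, so it is non-zero.

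If a non-constant polynomial $g$ has no zeros in $\bC_-$, then $\Im(g'/g)>0$ there. Hence, for $\Im\zeta\le0$, the operator $D-\zeta$ preserves the set of polynomials that vanish identically or have no zeros in $\bC_-$. By Lemma~\ref{slice} and Hurwitz's theorem, so does $E(x_0,D)$. Thus $(Sf)(x_0)=(E(x_0,D)f)(x_0)\ne0$. Since $Sf$ is real, it is real-rooted. This proves Theorem~\ref{main}. \hfill$\Box$

\section{Laguerre multiplier sequences}\label{slag}

We now prove Theorem~\ref{lag}. The polynomials $(-1)^nn!L_n^{(\alpha)}$ form a Sheffer basis with
\[
A=(1+t)^{-\alpha-1},\qquad H=\frac t{1+t},\qquad v=y-y^2,\qquad w=-(\alpha+1)y .
\]
Here $H$ is not odd, so $s=1$, and (E1) is automatic. By Theorem~\ref{main}, the non-trivial multiplier sequences are the non-zero polynomials $q(n)=\sum_{k\le d}a_k\binom nk$ for which $F_q$ satisfies (E2). We have
\begin{equation}\label{lagF}
F_q(x,y)=\sum_{k=0}^da_k(-y)^kL_k^{(\alpha)}\big(x(1-y)\big).
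\end{equation}
This is \cite[Lemma 2.2]{BO} for $\alpha>-1$, and both sides are polynomials in $\alpha$.

Let $\alpha\le-1$ and $d=\deg q\ge1$, and assume (E2). As $y\to\infty$,
\[
(-y)^{-d}F_q\big(z/(1-y),y\big)\to a_dL_d^{(\alpha)}(z).
\]
Taking this limit along each ray in $\bC_+$, we see that every zero $z$ of $L_d^{(\alpha)}$ satisfies $\Im(-ze^{-i\theta})\ge0$ for $0<\theta<\pi$. So $z\ge0$. The coefficients of $L_d^{(\alpha)}(-z)$ are therefore non-negative, that is,
\[
(\alpha+j)(\alpha+j+1)\cdots(\alpha+d)\ge0\qquad(1\le j\le d).
\]
Choosing the largest $j$ with $\alpha+j\le0$ shows that $\alpha=-m$ for an integer $1\le m\le d$.

By \eqref{lagF}, the coefficients of $x^{m-1}$ and $x^m$ in $F_q$ are then
\[
e_{m-1}=\frac{a_{m-1}v^{m-1}}{(m-1)!},\qquad e_m=\frac{v^m}{m!}\sum_{k=m}^da_k(-y)^{k-m}.
\]
If $a_{m-1}\ne0$, then $e_m/e_{m-1}$ is a Pick function, because $\partial_x^{m-1}F_q\in\EE$. But it is a polynomial of degree $d-m+2\ge2$. Hence $a_{m-1}=0$, and $a_k=0$ for all $k<m$ by Lemma~\ref{class}(1).

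It remains to decide (E2) when $\alpha=-m$ and $a_k=0$ for $k<m$. For $k\ge m$ we have $k!\,L_k^{(-m)}(z)=(k-m)!\,(-z)^mL_{k-m}^{(m)}(z)$. So $F_q=(xv)^m\widehat F$, where $\widehat F$ is the expression \eqref{lagF} for the parameter $m$ and the coefficients $\hat a_i=a_{i+m}\,i!/(i+m)!$. Thus $F_q$ satisfies (E2) if and only if $\sum_i\hat a_i\binom ni$ is an $\LL_m$-multiplier sequence. By \cite[Theorem 1.1]{BO}, this holds if and only if
\[
\sum_i\binom{i+m}i\hat a_iy^i=\frac1{m!}\sum_ia_{i+m}y^i
\]
has all its zeros in $[-1,0]$. \hfill$\Box$

\section{Appell multiplier sequences}\label{sapp}

For Appell bases the conditions of Theorem~\ref{main} can be solved completely. We write $\ord_\zeta A$ for the order of vanishing of $A$ at $\zeta$.

\begin{theorem}\label{app}
Let $\PP$ be an Appell basis which is not Gaussian. A non-trivial sequence is a $\PP$-multiplier sequence if and only if either
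\begin{enumerate}
\item[(i)] $\lambda_n=cs^n$ and $A(sy)/A(y)\in\LP$, or
\item[(ii)] $\lambda_n=s^nq(n)$ is a classical multiplier sequence with $|s|>1$ and $\deg q=d\ge1$, $A\in\LP$, and $\ord_{s\zeta}A\ge d+\ord_\zeta A$ for every zero $\zeta$ of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $B=1/A$ and $v\partial_y+w=A^{-1}\circ y\partial_y\circ A$, so
\[
E(x,y)=\frac{N(x,y)}{A(y/s)},\qquad N(x,y)=e^{-xy}q(y\partial_y)\big[A(y)e^{xy}\big].
\]
For $d=0$, Theorem~\ref{main} gives (i). For $d\ge1$ we may assume, by Lemma~\ref{appell}, that $|s|>1$ and $A\in\LP$. We may also assume that $\{q(n)\}$ is a classical multiplier sequence. Being polynomial, it has constant sign. Such sequences preserve $\LP_2$ when they act on one variable (see \cite[\S2.1]{BO}), and $A(y)e^{-xy}\in\LP_2$. So $N$ has no zeros in $\bC_-\times\bC_+$, and (E2) holds.

The coefficient of $x^{d-i}$ in $N$ is a non-zero multiple of $y^dA^{(i)}$ plus a combination of lower derivatives of $A$ with polynomial coefficients. Hence all coefficients of $N$ vanish to order at least $\mu\ge1$ at a point $y_0\ne0$ if and only if $\ord_{y_0}A\ge\mu+d$. So the $e_j$ are entire exactly under the last condition in (ii). In that case $e_d$, a multiple of $y^dA(y)/A(y/s)$, lies in $\LP$ by \eqref{prod}, since $|s|>1$.
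\end{proof}

Case (ii) does occur, for example with $s=2$ and $A(y)=\prod_{i\ge0}(1+y/2^i)^{1+di}$. For $A=e^{ay^2}$ with $a>0$, which gives the Hermite bases with negative parameter considered in \cite{P,FTW}, the non-trivial multiplier sequences are just $cs^n$ with $c\neq0$ and $0<|s|\le1$.

\section{Multiplier sequences for tame bases}\label{stame}

Call a non-Appell Sheffer basis \emph{tame} if $v$ and $w$ are entire, the zeros of $v$ are simple, and there are $a\in\bR$, $\varepsilon>0$ and $r_n\to\infty$ such that
\[
1/v,\quad v'/v,\quad w/v+ay\qquad\text{are bounded on }\ \bigcup_n\big\{y:\big||y|-r_n\big|\le\varepsilon\big\}.
\]
This holds if $v\ne y$ is a polynomial with simple zeros and $w$ is a polynomial with $\deg w\le\deg v+1$. It also holds for the Meixner--Pollaczek bases, where $v$ and $w$ are trigonometric polynomials of degree one.

\begin{theorem}\label{tame}
Let $\PP$ be tame and let $q\in\bR[x]$ be non-constant. Then $\{q(n)\}$ is a $\PP$-multiplier sequence if and only if
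\begin{enumerate}
\item[(a)] $v\in\LP$ and $a\ge0$,
\item[(b)] $\{q(v'(\zeta)n+w(\zeta))\}_{n\ge0}$ is a classical multiplier sequence for every zero $\zeta$ of $v$, and
\item[(c)] $F_q(\cdot,y)$ is real-rooted for every real $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $E=F_q$, and (E1) says that $v\in\LP$. Assume this, and let $x_1(y),\dots,x_d(y)$ be the zeros of $F_q(\cdot,y)$ when $v(y)\neq0$.

In the variables $\xi=xv(y)$ and $y$ we have $F_q=q(v\partial_y+v'\xi\partial_\xi+\xi+w)1$. This is a polynomial in $\xi$ with entire coefficients and constant leading coefficient. At a zero $y=\zeta$ of $v$, and with $\xi=v'(\zeta)z$, it equals
\[
e^{-z}\sum_{n\ge0}q\big(v'(\zeta)n+w(\zeta)\big)\frac{z^n}{n!}.
\]
Let $z_1,\dots,z_d$ be the zeros of this polynomial. By \eqref{ps}, condition (b) at $\zeta$ says that all $z_j\le0$. With a suitable labelling,
\begin{equation}\label{pole}
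x_j(y)=\frac{z_j+o(1)}{y-\zeta}\qquad(y\to\zeta).
\end{equation}
Next put $X=x+w/v$, so that $F_q=q(v(\partial_y+X))1$. By induction on $d$, $F_q/v^d$ is a polynomial in $X$ with constant leading coefficient, whose other coefficients are polynomials in $1/v$, $v'/v$, $(w/v)'$ and their derivatives. By tameness and Cauchy's estimates,
\begin{equation}\label{infty}
x_j(y)=ay+O(1)\qquad(|y|=r_n).
\end{equation}

Suppose that (E2) holds. Letting $y$ approach the real axis gives (c). Letting $y\to\zeta$ along each ray in $\bC_+$ in \eqref{pole} gives (b), and $y=ir_n$ in \eqref{infty} gives $a\ge0$.

Conversely, assume (a)--(c). The function $U(y)=\max_j(-\Im x_j(y))$ is continuous on $\bC_+$. Off a discrete set it is locally a maximum of harmonic functions, so it is subharmonic. By (c), it tends to $0$ at each real point where $v\ne0$. At a zero $\zeta$ of $v$ we have $U\le o(|y-\zeta|^{-1})$ by (b) and \eqref{pole}. The Phragm\'en--Lindel\"of principle, in the variable $1/(\zeta-y)$, shows that $U$ is bounded above near $\zeta$. By \eqref{infty} and (a), $U$ is uniformly bounded above on the semicircles $|y|=r_n$. The extended maximum principle \cite[\S3.6]{R} allows countably many exceptional boundary points for a function that is bounded above. Applied to the half-discs, it shows that $U$ is bounded above on $\bC_+$. Applied to $\bC_+$, it gives $U\le0$, which is (E2).
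\end{proof}

\begin{remark}
Take $v=y-y^3$, $w=-\frac32y^2$ and $q(n)=n^2+2\gamma n+c$. Then
\[
F_q=\xi^2+(2w+2\gamma+v')\xi+q(w)+vw'
\]
has discriminant $15y^4-12\gamma y^2+(1+2\gamma)^2-4c$. By Theorem~\ref{tame}, $\{q(n)\}$ is a multiplier sequence for this basis if and only if $-\frac12\le\gamma\le\frac52$ and
\[
\max\big(0,3\gamma-\tfrac94\big)\le c\le\big(\gamma+\tfrac12\big)^2-\tfrac35\max(\gamma,0)^2 .
\]
The boundary of this set contains arcs of two different parabolas. Suppose instead that the test were that one polynomial of degree at most two, depending linearly on $q$, has its zeros in a fixed interval. The boundary would then lie on one conic and finitely many lines. So a criterion of the form in Theorem~\ref{lag} does not exist for all Sheffer bases.
\end{remark}

\begin{remark}\label{linear}
Let $\PP$ be any basis with $\deg P_n=n$ for which some $\{n+c\}$ is a multiplier sequence. Then $\PP$ is a Sheffer basis up to scalar factors. Indeed, for large $n$ write $T((x+t)^n)=\sum c_{ij}(x+t)^it^j$. Substitute $x=(1+u)/z$ and $t=-1/z$, and multiply by $z^n$. The result
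\[
W(u,z)=\sum(-1)^jc_{ij}u^iz^{n-i-j}
\]
is real-rooted in $u$ for all real $z$, and $W(u,0)=u^{n-1}((n+c)u+n)$. By Rellich's theorem \cite{Re}, its zeros can be parametrized analytically in $z$. So $W$ vanishes to order $n-1$ at the origin, and $c_{ij}=0$ for $j\ge2$. Hence $(\partial_x-\partial_t)^2T((x+t)^n)=0$, that is, $[D,[D,T]]=0$. Thus $e^{-xy}G$ is linear in $x$, and $T=c+xv(D)+w(D)$ with $v=y+\cdots$ and $w(0)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} R.~Bates and R.~Yoshida, \emph{Quadratic hyperbolicity preservers \& multiplier sequences}, arXiv:1304.1841.

\bibitem{BDFU} K.~Blakeman, E.~Davis, T.~Forg\'acs and K.~Urabe, \emph{On Legendre multiplier sequences}, Missouri J. Math. Sci. \textbf{24} (2012), 7--23.

\bibitem{BC} D.~Bleecker and G.~Csordas, \emph{Hermite expansions and the distribution of zeros of entire functions}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 177--196.

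\bibitem{BB} J.~Borcea and P.~Br\"and\'en, \emph{P\'olya--Schur master theorems for circular domains and their boundaries}, Ann. of Math. \textbf{170} (2009), 465--492.

\bibitem{BO} P.~Br\"and\'en and E.~Ottergren, \emph{A characterization of multiplier sequences for generalized Laguerre bases}, Constr. Approx. \textbf{39} (2014); arXiv:1210.7151.

\bibitem{CFP} M.~Chasse, T.~Forg\'acs and A.~Piotrowski, \emph{Polynomially interpolated Legendre multiplier sequences}, arXiv:1701.02420.

\bibitem{CX} Y.~Cheng and G.~Xin, \emph{Weighted Euler transforms, real-rootedness, and $\gamma$-positivity}, arXiv:2611.17839.

\bibitem{FP} T.~Forg\'acs and A.~Piotrowski, \emph{Multiplier sequences for generalized Laguerre bases}, arXiv:1002.0759.

\bibitem{FTW} T.~Forg\'acs, J.~Tipton and B.~Wright, \emph{Multiplier sequences for simple sets of polynomials}, arXiv:1108.5627.

\bibitem{J} S.~Jin, \emph{Jacobi endpoint pencils and sharp interlacing for centered binomial samples}, arXiv:2608.08714.

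\bibitem{L} B.~Ja.~Levin, \emph{Distribution of zeros of entire functions}, revised ed., Amer. Math. Soc., 1980.

\bibitem{P} A.~Piotrowski, \emph{Linear operators and the distribution of zeros of entire functions}, Ph.D. thesis, University of Hawai`i, 2007.

\bibitem{PS} G.~P\'olya and I.~Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. \textbf{144} (1914), 89--113.

\bibitem{R} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem{Re} F.~Rellich, \emph{St\"orungstheorie der Spektralzerlegung I}, Math. Ann. \textbf{113} (1937), 600--619.

\bibitem{S} I.~M.~Sheffer, \emph{Some properties of polynomial sets of type zero}, Duke Math. J. \textbf{5} (1939), 590--622.

\end{thebibliography}

\end{document}
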